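\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \emph{#2}}

\begin{document}

\title[Competitive Screening with a Continuum of Types]{Competitive Screening with a Continuum of Types: An Explicit Mixed Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Rothschild--Stiglitz screening game in Spence's job market, where firms simultaneously post menus of wages and effort requirements. With a continuum of abilities the game has no pure equilibrium \citep{riley}, and the form of its mixed equilibria has been unknown. We construct an explicit symmetric equilibrium for any number of firms and a class of ability distributions that includes the Pareto and the left-truncated lognormal and gamma. Firms randomize over an ordered family of menus. Each menu pools low abilities at zero effort, separates the rest, and breaks even through cross-subsidies. Every worker is strictly better off than in the Riley outcome, and each additional firm makes every worker worse off. The construction also solves an insurance market with a continuum of risks.
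\end{abstract}

\maketitle

\section{Introduction}

The job market of \citet{spence} can be played in two orders. If workers move first, it is a signaling game, and standard refinements select the cheapest separating outcome, the Riley outcome. If firms move first, posting contracts that tie wages to effort, it is the screening game of \citet{rs}, the basic model of competition under adverse selection. With a continuum of types, this game has no equilibrium in pure strategies \citep{riley}. A pooling contract loses its best workers to a rival who asks for slightly more effort. A separating schedule loses its weakest workers to a rival who offers to pool them.

Firms must therefore randomize. With two types, we know how they do so \citep{rw,dm,fl}. With a continuum, to our knowledge, no equilibrium has been exhibited for any distribution of types. Basic questions about the model have thus gone unanswered. What do firms offer? Who is pooled, and who subsidizes whom? Does the outcome approach Riley's as firms become numerous?

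We address these questions with two instruments that have counterparts in \citet{cnpv}. They let schools design the map from effort to job-market signals, and their arguments turn on two elementary designs. One is an uninformative policy, which wastes no effort. The other is a small effort threshold, which draws off the high types. In our game, a firm that wants to raise the payoff of a given type can raise a flat wage, or it can insert a threshold just below that type. We choose the rivals' randomization so that the two instruments are equally costly at the edge of every pool and wherever workers are separated. We then show that no menu, however complicated, earns a positive profit.

The result is an equilibrium given by explicit integrals and one-dimensional maximizations (Theorem~\ref{thm:main}). Each firm draws a rank $r\in(0,1)$ and posts a menu $M_r$, and all workers prefer menus of higher rank. The menu $M_r$ asks no effort of an interval of low types and separates everyone else. A separated worker is paid her productivity plus a positive multiple of $f'/f$, where $f$ is the density of ability. She is therefore overpaid below the mode and underpaid above it. The menus do not depend on the number of firms, which affects only the distribution of ranks.

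Two welfare conclusions follow (Proposition~\ref{prop:welfare}). Every worker does strictly better than in the Riley outcome, and the gain persists as the number of firms grows. Yet each additional firm increases wasteful effort and lowers every worker's expected payoff. The construction also applies to an insurance market with a continuum of risks (Proposition~\ref{prop:ins}). Our results require a regularity condition on the distribution of types, and we do not prove uniqueness. Section~\ref{sec:disc} discusses both limits.

\subsection{Related Literature}

The closest papers treat two types. \citet{rw} construct a mixed equilibrium in Spence's market, and \citet{dm} prove existence in the insurance market. \citet{fl} characterizes the unique symmetric equilibrium of the insurance market. Ordered menus that break even through cross-subsidies come from this literature, as does the observation that more firms can hurt the informed side. What a continuum adds is an unknown boundary between pooling and separation, and an infinite-dimensional set of deviations to rule out.

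Other work reaches many types by changing the game or the solution concept. \citet{wilson} and \citet{riley} let firms anticipate reactions, and \citet{ag} assume price taking. \citet{lsvz} add search frictions to a two-type market and discuss an extension to finitely many types. \citet{ggm} obtain ordered menus with such frictions under private values. Most recently, \citet{gs} solve a market with a continuum of types in pure strategies, provided that firms are sufficiently differentiated. Our firms are identical and every worker sees every offer. Existence theorems for related menu games \citep{cf,cs} do not describe the mixed equilibria.

In \citet{cnpv}, the market sets wages after seeing signals, and the Riley outcome is an equilibrium of competition among schools. Our firms also commit to wages, so we need no refinement of beliefs. Cream-skimming itself goes back to \citet{rs}. Our verification argument is a calibration in the sense of the calculus of variations, and the running maximum that locates the pools is a relative of ironing \citep{myerson}.

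\section{Model}

There is a unit mass of workers and there are $n\geq2$ identical firms.

\head{Workers} Each worker privately knows her ability $\theta\in[a,\infty)$, where $a>0$. Ability has distribution $F$ with a positive, twice continuously differentiable density $f$. Effort $e\geq0$ is unproductive and costs $e/\theta$. Productivity $v(\theta)$ is continuously differentiable, with $v'>0$, $v(a)\geq0$ and $\int vf<\infty$. We write $\eta(\theta)=-\theta f'(\theta)/f(\theta)$ for the elasticity of the density.

\begin{assumption}[Regularity]\label{as}
(i) $\eta'/v'$ is nonnegative and nonincreasing. (ii) $\theta v'(\theta)$ is nondecreasing on $\{\theta:\eta(\theta)\leq0\}$.
\end{assumption}

Part (i) says that $\eta$ is a nondecreasing concave function of productivity. Part (ii) is vacuous if $f'<0$. Under Spence's specification $v(\theta)=\theta$, the assumption says only that $\eta$ is nondecreasing and concave. It then holds for the lognormal, gamma, exponential, inverse Gaussian, Fr\'echet and Pareto distributions with finite mean, truncated below at any $a>0$. For the Pareto, $\eta$ is constant and the assumption holds for every $v$. This includes the case in which the marginal cost $1/\theta$ is uniform on $(0,1/a]$.

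\head{Firms} A contract is a pair $(w,e)\in\R\times\R_+$. A menu is any set of contracts in which every type has a best element.

\head{Timing}
\begin{enumerate}
\item Firms simultaneously post menus.
\item Each worker takes one best contract, or her outside option of $0$ if that is strictly better. Ties between firms are broken uniformly.
\end{enumerate}

\head{Payoffs} If type $\theta$ takes $(w,e)$, she receives $w-e/\theta$ and her employer receives $v(\theta)-w$.

\subsection{Equilibrium}

We study Nash equilibria of the game among firms. Let $U(\theta)$ be the best payoff of type $\theta$ in a given menu. By the usual envelope argument, $U$ is nondecreasing and locally Lipschitz, $\theta U(\theta)$ is convex, and almost every type chooses
\begin{equation}\label{eq:env}
w=(\theta U)',\qquad e=\theta^2U'.
\end{equation}
Chosen wages are at least $U(a)$, so profits are well defined in $[-\infty,\infty)$.

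Conversely, suppose that $U$ is locally Lipschitz and $U'=e/\theta^2$ almost everywhere, with $e\geq0$ nondecreasing. Then the contracts $(U(\theta)+e(\theta)/\theta,\,e(\theta))$ form a menu that delivers $U$. Indeed, type $\theta$ loses $\int_{\theta'}^{\theta}[e(s)-e(\theta')]s^{-2}\dd s\geq0$ by taking the contract meant for $\theta'$.

\subsection{Welfare}

Welfare is the sum of all payoffs, which is output net of effort costs. Our benchmark is the \emph{Riley outcome}. In it, type $\theta$ earns $v(\theta)$, exerts $e^R(\theta)$ and obtains $U^R(\theta)=V^R(\theta)/\theta$, where
\[
V^R(\theta)=av(a)+\int_a^\theta v(s)\dd s,\qquad e^R(\theta)=\theta v(\theta)-V^R(\theta)=\int_a^\theta sv'(s)\dd s.
\]
If type $\theta$ has payoff $u$, we call $c=\theta u-V^R(\theta)$ her \emph{rent}. By \eqref{eq:env}, a menu with rent function $C=\theta U-V^R$ earns the margin
\begin{equation}\label{eq:margin}
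v(\theta)-w(\theta)=-C'(\theta).
\end{equation}
Finally, the loss from hiring all types below $\theta$ at the flat wage $u$ is
\[
D(u,\theta)=\int_a^\theta[u-v(s)]f(s)\dd s.
\]

\section{Pure Strategies}

The following result is due to \citet{riley}. We prove it for our setting because the argument introduces the two deviations on which the construction is built.

\begin{proposition}[No Pure Equilibrium]\label{prop:pure}
The game has no equilibrium in pure strategies.
\end{proposition}

\begin{proof}
Suppose there is one. Let $U$ be the workers' payoff, counting the outside option as the contract $(0,0)$. Let $w$ be the right derivative of the convex function $\theta U$.

\step{1}{A small threshold is profitable unless $w\geq v$.}
Suppose $w(\theta_1)<v(\theta_1)$ for some $\theta_1>a$. Take $w_1$ slightly above $w(\theta_1)$, and attach to it the effort that leaves type $\theta_1$ indifferent. This contract attracts an interval $J$ with left endpoint $\theta_1$. Firms currently earn at most $\int_J[v-w(\theta_1)]f$ on $J$ in total. Their $n$ unilateral gains from adding the contract therefore sum to at least
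\[
\int_J\big[(n-1)(v-w_1)-(w_1-w(\theta_1))\big]f>0.
\]

\step{2}{A flat wage is profitable if $w\geq v$.}
Every firm can avoid losses, so $w=v$ almost everywhere. The rent is then a constant $c$, and $c\leq0$ because the effort $e^R-c$ is nonnegative near $a$. Thus $U\leq U^R$ and $U$ is strictly increasing. Adding the contract $(U(\theta),0)$ attracts the types below $\theta$ and gains at least $-D(U^R(\theta),\theta)$. This expression vanishes at $a$ and has derivative $(\theta f-F)e^R/\theta^2$, so it is positive just above $a$.
\end{proof}

\section{Mixed Strategies}

We first construct the probability $G(c,\theta)$ with which a firm hires type $\theta$ when it offers her the rent $c$. The equilibrium menus will be the level curves of $G$. Appendix~\ref{app:main} shows that each object below is well defined.

\subsection{Construction}

The ratio $\alpha(\theta)=F(\theta)/(\theta f(\theta))$ is strictly increasing and equals $1$ at some $\theta^*>a$. Define
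\[
A(c,\theta)=\frac{1}{f(\theta)}\,D\Big(\frac{c+V^R(\theta)}{\theta},\theta\Big),\qquad
R(c,\theta)=\max_{a\leq t\leq\min\{\theta,\theta^*\}}A(c,t),
\]
and let $T(c,\theta)$ be the smallest maximizer. For $\theta\in(a,\theta^*]$, let $c^*(\theta)$ be the least $c$ with $A(c,\theta)=R(c,\theta)$, and set $c^*(a)=0$. A pool that ends at $\theta$ will pay the wage
\[
w^*(\theta)=\frac{c^*(\theta)+V^R(\theta)}{\theta}.
\]
This wage increases strictly from $v(a)$ to $\bar w=w^*(\theta^*)$. Let $\tau$ be the inverse of $w^*$. For $u\in(v(a),\bar w]$, put
\begin{equation}\label{eq:H}
h(u)=\frac{\tau(u)f(\tau(u))-F(\tau(u))}{D(u,\tau(u))},\qquad H(u)=\exp\Big(-\int_u^{\bar w}h(z)\dd z\Big),
\end{equation}
and set $h=0$ and $H=1$ above $\bar w$. Next, let
\[
p(\theta)=\frac{\theta\int_a^\theta Fv'}{af(a)+\int_a^\theta F\eta'}.
\]
Finally, set $G(c,\theta)=0$ for $c\leq0$, and for $c>0$ set
\begin{equation}\label{eq:G}
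G(c,\theta)=
\begin{cases}
H\big((c+V^R(\theta))/\theta\big)&\text{if }\theta\leq\theta^*,\ c\geq c^*(\theta),\\[4pt]
H(w^*(\theta))\exp\Big(-\displaystyle\int_c^{c^*(\theta)}\frac{\mathrm{d}z}{p(T(z,\theta))}\Big)&\text{if }\theta\leq\theta^*,\ c<c^*(\theta),\\[10pt]
\min\{1,\ G(c,\theta^*)f(\theta^*)/f(\theta)\}&\text{if }\theta>\theta^*.
\end{cases}
\end{equation}

For $r\in(0,1)$, let $C_r(\theta)$ be the unique solution of $G(C_r(\theta),\theta)=r$, and write
\[
U_r=\frac{C_r+V^R}{\theta},\qquad \tau_r=\tau(H^{-1}(r)),\qquad t_r(\theta)=T(C_r(\theta),\theta).
\]

\subsection{The Equilibrium}

\begin{theorem}[Equilibrium with a Continuum of Types]\label{thm:main}
Suppose Assumption~\ref{as} holds. For every $r\in(0,1)$ there is a menu $M_r$ that delivers $U_r$, and:
\begin{enumerate}[(i)]
\item In $M_r$, types $\theta\leq\tau_r$ exert no effort and earn $H^{-1}(r)$, where $a<\tau_r<\theta^*$.
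\item In $M_r$, types $\theta>\tau_r$ are separated. With $t=t_r(\theta)$, their wage and effort are
\[
w_r(\theta)=v(\theta)+p(t)\frac{f'(\theta)}{f(\theta)},\qquad e_r(\theta)=\int_t^\theta\big[sv'(s)-p(t)\eta'(s)\big]\dd s,
\]
and $e_r$ is positive and strictly increasing there.
\item Each $M_r$ breaks even when it hires all workers, and $U_r(\theta)$ is strictly increasing in $r$ for every $\theta$.
\item For every $n\geq2$, it is a Nash equilibrium for each firm to draw $r$ independently from the distribution function $r^{1/(n-1)}$ and post $M_r$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The intuition comes from the two deviations in Proposition~\ref{prop:pure}. Suppose that all types below $\theta$ accept the flat wage $u$ with probability $H(u)$, so the firm expects to lose $H(u)D(u,\theta)$ on them. To give type $\theta$ a little more, the firm can raise the flat wage, at marginal cost $H'D+HF$. Or it can insert a threshold just below $\theta$ and compensate the wasted effort, at marginal cost $H\theta f$. Inside a pool the flat wage must be the cheaper instrument, and at the edge of the pool the two must tie. That tie is equation \eqref{eq:H}. For a firm that wins for sure, the comparison is between $F$ and $\theta f$, which is why no pool extends beyond $\theta^*$.

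Above the pool, $fG$ depends locally on the rent alone. By \eqref{eq:margin}, expected profit $-\int fG\,C'$ then depends only on the endpoints of the rent function, so rearranging thresholds gains nothing. The boundary $c^*$ joins the two regions without creating a profitable deviation across them. Assumption~\ref{as} ensures that each menu crosses this boundary once and that effort rises with ability afterwards.

For example, let productivity $x$ be uniform on $[0,1)$ and let effort cost $(1-x)e$. Then $\theta=1/(1-x)$, $\eta=2$, $\theta^*=2$ and $p=\theta x^2/2$. A menu whose pool ends at $x\leq(3-\sqrt5)/2$ pays that pool $x-x^2$, and its rank is proportional to $x^{-4}\exp(-2/x)$. As $r\to1$, the pool grows to the lower half of the workforce and its wage tends to about $0.269$. The average productivity of that half is $0.25$, and the upper half covers the difference.

\section{Welfare Comparison}

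How does the equilibrium compare with the Riley outcome, and how does it respond to the number of firms?

\begin{proposition}[Welfare]\label{prop:welfare}
In the equilibrium of Theorem~\ref{thm:main}:
\begin{enumerate}[(i)]
\item For every $r$ and $\theta$, $U_r(\theta)>U^R(\theta)$, and $U_r(\theta)\to U^R(\theta)$ as $r\to0$.
\item For every $\theta>a$, effort is nonincreasing in $r$ and strictly below $e^R(\theta)$.
\item Every type's expected payoff is strictly decreasing in $n$, and so is welfare. As $n\to\infty$, that payoff tends to $\int_0^1U_r(\theta)\dd r>U^R(\theta)$.
\end{enumerate}
\end{proposition}

The Riley outcome is thus the lower limit of the offers made, but it is not the limit of the equilibrium as firms become numerous. Part (iii) holds because each firm's indifference fixes the distribution of the best of $n-1$ offers. Workers choose the best of $n$, and the extra draw matters less when $n$ is large. As in \citet{cnpv}, more competition brings more wasteful effort, here through a different channel.

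\subsection{Extension: Insurance}

A consumer with wealth $1$ loses it with a privately known probability $q\in(0,\bar q]$. Risk has distribution function $(q/\bar q)^k$ with $k>0$, so $k=1$ is the uniform case. Insurers post menus of coverage levels $x\in[0,1]$ and premiums $P$, and earn $P-qx$. The consumer's payoff is
\[
1-P-(1+\ell)q(1-x),\qquad\text{where }\ell>0\text{ and }(1+\ell)\bar q\leq1,
\]
and she may stay uninsured. She thus evaluates the retained loss by its expected shortfall, a case of the dual utility of \citet{yaari}. Index consumers by $\theta=(\bar q/q)^{(1+\ell)/\ell}\in[1,\infty)$ and let $v=1-q$.

\begin{proposition}[Insurance]\label{prop:ins}
For every $n\geq2$, the insurance market has a symmetric equilibrium in which each insurer draws $r$ from $r^{1/(n-1)}$ and posts a menu that delivers $U_r$. This menu fully insures the highest risks, $\theta\leq\tau_r$, at a common premium. Every other consumer obtains coverage $(t_r(\theta)/\theta)^{1/(1+\ell)}$.
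\end{proposition}

\section{Discussion}\label{sec:disc}

We close with the limits of the analysis.

Assumption~\ref{as} makes the density single-peaked and restricts its tail. We also take $\theta$ to be unbounded above. Productivity may be bounded, as in the example, but the marginal cost of effort must approach zero. If $F$ is truncated at some $b>\theta^*$, Step~5 of the proof still bounds every deviation's profit by zero, while each $M_r$ loses at most $c^*(\theta^*)f(b)/F(b)$ in expectation. Our strategies are then only an approximate equilibrium. We expect an exact one to involve a second pool at the top, and we have not constructed it.

We use the linearity of payoffs in effort or coverage, which gives \eqref{eq:margin}. Insurance with expected-utility preferences is not covered.

Finally, \citet{fl} proves that the symmetric equilibrium is unique with two types. Whether the distribution $G$ is common to all symmetric equilibria of our game remains open.

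\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Functions with omitted arguments are evaluated at $\theta$. The subscripts $c$, $t$ and $\theta$ denote partial derivatives. Define
\[
N=\int_a^\theta Fv',\quad Z=af(a)+\int_a^\theta F\eta',\quad y=\frac NZ,\quad \delta=v'-y\eta',\quad \hat c=e^R-\eta p,
\]
so that $p=\theta y$.

\step{1}{Preliminary identities.}
Since $(\theta f-F)'=-\eta f$, differentiation shows that $Z=\theta f-F+\eta F$. Hence $\alpha'=Z/(\theta^2f)>0$. If $\alpha<1$ everywhere, then $F/\theta$ would be strictly increasing, which is impossible. So $\theta^*$ exists.

As $\theta f-F$ falls from $af(a)$ to $0$ on $[a,\theta^*]$ and $\eta$ is nondecreasing, $\eta(\theta^*)>0$. By Assumption~\ref{as}(i), once $\eta'$ vanishes it stays zero. There is therefore a mode $\theta_0\in[a,\theta^*)$ with $\eta<0$ on $[a,\theta_0)$ and $\eta>0$ on $(\theta_0,\infty)$. Beyond $\theta_0$, $f$ decreases to $0$.

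Assumption~\ref{as}(i) also gives
\[
Z\delta=af(a)v'(\theta)+\int_a^\theta F(s)\big[\eta'(s)v'(\theta)-v'(s)\eta'(\theta)\big]\dd s>0.
\]
Consequently,
\begin{equation}\label{eq:der}
y'=F\delta/Z\geq0,\qquad p'=y+\theta y'\geq y,\qquad \hat c'=\theta\delta-\eta p',
\end{equation}
and $y>0$ for $\theta>a$.

Differentiating $A$ at fixed $c$, and using $\theta(v-u)=e^R-c$ for $u=(c+V^R)/\theta$, we get
\begin{equation}\label{eq:Ath}
\theta A_\theta(c,\theta)=\eta A(c,\theta)-(1-\alpha)(e^R-c).
\end{equation}
The function $A$ is affine in $c$ with slope $\alpha$, and integration by parts gives $A(e^R,\theta)=N/f=(1-\alpha+\eta\alpha)p$. This yields the first identity below. It follows that \eqref{eq:Ath} vanishes at $c=\hat c$, which yields the second:
\begin{equation}\label{eq:chat}
A(\hat c,\theta)=(1-\alpha)p,\qquad A_\theta(c,\theta)=\alpha'\,(c-\hat c).
\end{equation}

We have $A(c,a)=0=\hat c(a)$. By \eqref{eq:Ath}, $fA(0,\cdot)$ has derivative $-f(1-\alpha)e^R/\theta$, so $A(0,\theta)<0$ on $(a,\theta^*]$. Together with \eqref{eq:chat}, these facts give
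\begin{equation}\label{eq:Rb}
0<R(c,\theta)\leq c\qquad\text{for }c>0,\ \theta>a.
\end{equation}
Moreover, if an interior point $t$ attains the maximum that defines $R(c,\theta)$, then
\begin{equation}\label{eq:foc}
c=\hat c(t),\qquad R(c,\theta)=(1-\alpha(t))p(t).
\end{equation}

Finally, for $a\leq t\leq\theta$ let
\[
E(t,\theta)=e^R(\theta)-\hat c(t)-\eta(\theta)p(t)=\int_t^\theta\big[sv'(s)-p(t)\eta'(s)\big]\dd s.
\]
Since $\eta'(\theta)\leq\eta'(t)v'(\theta)/v'(t)$ and $y(t)\eta'(t)=v'(t)-\delta(t)$,
\begin{equation}\label{eq:Eth}
E_\theta(t,\theta)\geq(\theta-t)v'(\theta)+t\delta(t)\frac{v'(\theta)}{v'(t)}>0.
\end{equation}
Thus $E(t,\theta)>0$ for $t<\theta$. By \eqref{eq:der},
\begin{equation}\label{eq:Et}
-E_t(t,\theta)=t\delta(t)+[\eta(\theta)-\eta(t)]p'(t)>0.
\end{equation}

\step{2}{The function $c^*$ is Lipschitz, and $w^*$ is strictly increasing.}
Let $m(t,\theta)$ be the average of $\hat c$ over $[t,\theta]$ with respect to $\mathrm{d}\alpha$, with $m(\theta,\theta)=\hat c(\theta)$. By \eqref{eq:chat},
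\[
A(c,\theta)-A(c,t)=[\alpha(\theta)-\alpha(t)]\,[c-m(t,\theta)].
\]
Hence, for $\theta\in(a,\theta^*]$,
\begin{equation}\label{eq:cstar}
c^*(\theta)=\max_{a\leq t\leq\theta}m(t,\theta)\geq\hat c(\theta),\qquad A(c,\theta)=R(c,\theta)\iff c\geq c^*(\theta).
\end{equation}
Since $A(0,\theta)<0=A(0,a)$, we have $c^*(\theta)>0$. Thus $A(c^*(\theta),\theta)>0$ by \eqref{eq:Rb}. The function $\varphi=\hat c\circ\alpha^{-1}$ is Lipschitz on $[0,1]$, and
\[
c^*(\theta)=\max_{s\in[0,1]}\int_0^1\varphi\big((1-sz)\alpha(\theta)\big)\dd z,
\]
so $c^*$ is Lipschitz on $[a,\theta^*]$.

It remains to show that $w^{*\prime}>0$ at every $\theta\in(a,\theta^*)$ where $c^*$ is differentiable. At such a point,
\begin{equation}\label{eq:wprime}
\theta w^{*\prime}=c^{*\prime}+v-w^*=c^{*\prime}+(e^R-c^*)/\theta.
\end{equation}

\emph{Case 1: some $t<\theta$ attains the maximum in \eqref{eq:cstar}.} Then $A(c^*,t)=A(c^*,\theta)>0$, so $t>a$ and \eqref{eq:foc} applies. The function $m(t,\cdot)$ touches $c^*$ from below at $\theta$, so their derivatives agree:
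\[
c^{*\prime}=-\frac{A_\theta(c^*,\theta)}{\alpha(\theta)-\alpha(t)}.
\]
Substituting this, \eqref{eq:Ath} and \eqref{eq:foc} into \eqref{eq:wprime} gives
\[
[\alpha(\theta)-\alpha(t)]\,\theta^2w^{*\prime}=(1-\alpha(t))(e^R-c^*)-\eta A(c^*,\theta)=(1-\alpha(t))E(t,\theta)>0.
\]

\emph{Case 2: only $t=\theta$ attains it.} Then $\hat c$ touches $c^*$ from below at $\theta$, so $c^{*\prime}=\hat c'$. Also $\hat c'\geq0$, since otherwise $m(t,\theta)>\hat c(\theta)$ for $t$ just below $\theta$. By \eqref{eq:wprime} and \eqref{eq:der},
\[
\theta w^{*\prime}=\hat c'+\eta y=\theta(\delta-\eta y').
\]
The middle expression is positive if $\eta>0$, and the last is positive if $\eta\leq0$.

\step{3}{Inside a pool, the flat wage is cheaper than a threshold:}
\begin{equation}\label{eq:cheap}
h(u)D(u,\theta)\leq\theta f-F\qquad\text{for }\theta\in(a,\theta^*],\ u\geq w^*(\theta).
\end{equation}
We first record the properties of $H$. By Step~2, $h$ is continuous on $(v(a),\infty)$ and positive below $\bar w$. As $u\downarrow v(a)$, its numerator tends to $af(a)$, while its denominator is at most $u-v(a)$. So $H$ is continuously differentiable on $(v(a),\infty)$ and increases strictly from $0$ to $1$ on $(v(a),\bar w]$.

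Inequality \eqref{eq:cheap} is immediate if $u\geq\bar w$. Otherwise $\theta\leq\tau(u)$. For $s\in(a,\tau(u)]$, put $c=su-V^R(s)$. Since $w^*$ is increasing, $c\geq c^*(s)\geq\hat c(s)$. Hence $A(c,s)>0$ and $A_\theta(c,s)\geq0$. Using \eqref{eq:Ath},
\[
\frac{\mathrm{d}}{\mathrm{d}s}\,\frac{sf(s)-F(s)}{D(u,s)}=-\frac{sA_\theta(c,s)}{A(c,s)^2}\leq0.
\]
The ratio equals $h(u)$ at $s=\tau(u)$, so it is at least $h(u)$ at $s=\theta$.

\step{4}{Properties of $G$ and of an auxiliary function $K$.}
On $\Omega=(0,\infty)\times(a,\infty)$, define
\[
K(c,\theta)=
\begin{cases}
f(\theta)G(c,\theta)R(c,\theta)&\text{if }\theta\leq\theta^*,\\
f(\theta)\int_0^cG(z,\theta)\dd z&\text{if }\theta>\theta^*.
\end{cases}
\]
Step~5 will show that a firm offering type $\theta$ the rent $c$ loses at least $K(c,\theta)$ on lower types. Let the \emph{separating region} $S\subset\Omega$ consist of the points with $\theta\leq\theta^*$ and $c<c^*(\theta)$, and those with $\theta>\theta^*$ and $G(c,\theta)<1$. We claim:
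\begin{enumerate}[(a)]
\item $G(\cdot,\theta)$ is continuous on $\R$ and increases strictly from $G(0,\theta)=0$ until it reaches $1$.
\item On $\Omega$, $G$ is continuous, $K$ is locally Lipschitz, and $0\leq K\leq cf(\theta)$.
\item $S$ is open. Near each of its points, $T$, $K$ and $fG$ do not depend on $\theta$, and $K_c=fG$.
\end{enumerate}

Fix $\theta\in(a,\theta^*]$ and $0<c<c^*(\theta)$. Neither endpoint of $[a,\theta]$ maximizes $A(c,\cdot)$, so \eqref{eq:foc} holds at $t=T(c,\theta)$. Because $\alpha$ is increasing, $T$ is nondecreasing in $c$. For $0<z\leq c$, \eqref{eq:Rb} and \eqref{eq:foc} then give
\[
0<p(T(z,\theta))\leq\frac{z}{1-\alpha(T(c,\theta))}.
\]
So the integral in \eqref{eq:G} is finite for $c>0$ and diverges as $c\downarrow0$. With the properties of $H$, this proves (a) for $\theta\leq\theta^*$. The last line of \eqref{eq:G} extends it to $\theta>\theta^*$.

The function $R$ is convex in $c$, with $R_c=\alpha(T)$ almost everywhere. Hence, for almost every $c<c^*(\theta)$,
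\[
\partial_c\ln K=\frac1{p(T)}+\frac{\alpha(T)}R=\frac1R.
\]
Writing $K^*(\theta)=H(w^*(\theta))D(w^*(\theta),\theta)$ and $u=(c+V^R)/\theta$, we obtain, for $\theta\leq\theta^*$,
\begin{equation}\label{eq:K}
K(c,\theta)=
\begin{cases}
H(u)D(u,\theta)&\text{if }c\geq c^*(\theta),\\[2pt]
K^*(\theta)\exp\big(-\int_c^{c^*(\theta)}\mathrm{d}z/R(z,\theta)\big)&\text{if }c\leq c^*(\theta).
\end{cases}
\end{equation}
In particular, $K_c=K/R=fG$ for $c<c^*(\theta)$. At $\theta^*$ we also have $K_c=F/\theta^*=fG$ for $c>c^*(\theta^*)$. The two formulas defining $K$ therefore agree at $\theta^*$, and
\begin{equation}\label{eq:Ktop}
K(c,\theta)=\int_0^c\min\{f(\theta),f(\theta^*)G(z,\theta^*)\}\dd z\qquad\text{for }\theta\geq\theta^*.
\end{equation}
Now $c^*$ is Lipschitz, and $R$ is positive and locally Lipschitz on $\Omega$. So (b) follows from \eqref{eq:K}, \eqref{eq:Ktop} and \eqref{eq:Rb}, and $S$ is open.

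For (c), first let $\theta\leq\theta^*$. If $0<z<c^*(\theta)$, then $A(z,\theta)<R(z,\theta)$. Thus, near $(z,\theta)$, neither $R$ nor $T$ depends on its second argument. By \eqref{eq:H} and \eqref{eq:wprime}, almost everywhere,
\[
K^{*\prime}=H(w^*)\big[\theta fw^{*\prime}+(w^*-v)f\big]=H(w^*)f\,c^{*\prime},
\qquad\text{so}\qquad(\ln K^*)'=\frac{c^{*\prime}}{R(c^*,\theta)}.
\]
Differentiate the logarithm of the second line of \eqref{eq:K} in $\theta$. The term from $K^*$ cancels the term from the upper limit of integration. The integrand contributes nothing, by dominated convergence. So $K$ is locally independent of $\theta$, and so is $fG=K/R$. At points of $S$ with $\theta>\theta^*$ we have $c<c^*(\theta^*)$, and $T$, $K$ and $fG$ equal their values at $(c,\theta^*)$. This proves (c), and it shows that \eqref{eq:foc} holds at $t=T(c,\theta)$ throughout $S$.

\step{5}{No menu is profitable against $G$.}
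Let $U$ be any nondecreasing, locally Lipschitz function on $[a,\infty)$, and let $C=\theta U-V^R$. We show that
\begin{equation}\label{eq:noprofit}
-\int_a^bf(\theta)G(C(\theta),\theta)C'(\theta)\dd\theta\leq0\qquad\text{for every }b>a.
\end{equation}
On the open set $\{\theta>a:C(\theta)>0\}$, the function $L(\theta)=K(C(\theta),\theta)$ is locally Lipschitz. We claim that $L'\leq fG\,C'$ almost everywhere on this set.

\emph{Case 1: $(C(\theta),\theta)\in S$.} Equality holds by Step~4(c).

\emph{Case 2: $\theta<\theta^*$ and $C(\theta)\geq c^*(\theta)$.} On this set $L=H(U)D(U,\theta)$, and two Lipschitz functions have equal derivatives almost everywhere on a set where they agree. Since $C'=\theta U'+U-v$,
\begin{equation}\label{eq:gap}
fG\,C'-L'=H(U)\,U'\,\big[\theta f-F-h(U)D(U,\theta)\big].
\end{equation}
This is nonnegative by \eqref{eq:cheap}.

\emph{Case 3: $\theta>\theta^*$.} By \eqref{eq:Ktop}, $K$ is nonincreasing in $\theta$ and $K_c=fG$. For $\epsilon>0$,
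\[
L(\theta+\epsilon)-L(\theta)\leq K(C(\theta+\epsilon),\theta)-K(C(\theta),\theta).
\]
Divide by $\epsilon$ and let $\epsilon\downarrow0$.

Now take a component $(\theta_1,\theta_2)$ of $\{\theta\in(a,b):C(\theta)>0\}$. We have $L(\theta)\to0$ as $\theta\downarrow\theta_1$. If $C(\theta_1)=0$, this follows from Step~4(b). Otherwise $\theta_1=a$, and it follows from $K\leq fR$ and $A(\cdot,a)=0$. The component therefore contributes at most $-L(\theta_2-)\leq0$ to \eqref{eq:noprofit}. Outside these components $G=0$, and the integrand is bounded on $[a,b]$. Summing over components proves \eqref{eq:noprofit}.

\step{6}{Each $U_r$ is delivered by a menu satisfying (i) and (ii).}
By Step~4, $C_r$ is well defined, positive, continuous on $(a,\infty)$, and strictly increasing in $r$. If $\theta\leq\tau_r$, then $H^{-1}(r)\geq w^*(\theta)$, so the first line of \eqref{eq:G} gives $U_r(\theta)=H^{-1}(r)$. We set $e_r=0$ there. If $\theta>\tau_r$, then either $\theta>\theta^*$ or $G(c^*(\theta),\theta)=H(w^*(\theta))>r$. In both cases $(C_r(\theta),\theta)\in S$.

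Near such a point, $fG=Y(c)$ for a function $Y$ whose logarithm has the positive, monotone derivative $1/p(T)$ wherever $T$ is continuous in $c$. The equation $Y(C_r(\theta))=rf(\theta)$ shows that $C_r$ is locally Lipschitz on $(\tau_r,\infty)$, strictly increasing below $\theta_0$ and strictly decreasing above it. It also gives, outside a countable set,
\begin{equation}\label{eq:Cprime}
C_r'(\theta)=-\eta(\theta)p(t_r(\theta))/\theta.
\end{equation}
Since $p(t_r)\leq p(\theta^*)$, $C_r$ is locally Lipschitz on all of $[a,\infty)$. For $\theta>\tau_r$, \eqref{eq:foc} gives $C_r=\hat c(t_r)$ with $a<t_r<\theta$. Hence, almost everywhere on this range,
\[
\theta^2U_r'=e^R-C_r+\theta C_r'=E(t_r,\theta)=e_r.
\]
Moreover $e_r>0$ and $U_r+e_r/\theta=v-\eta p(t_r)/\theta=w_r$. By the converse to \eqref{eq:env}, it suffices to show that $e_r$ is strictly increasing on $(\tau_r,\infty)$.

\emph{Case 1: $\theta\geq\theta_0$.} Here $C_r$ is decreasing. Since $T$ is nondecreasing in $c$ and locally independent of $\theta$, $t_r$ is nonincreasing. So $E(t_r(\theta),\theta)$ is strictly increasing, by \eqref{eq:Eth} and \eqref{eq:Et}.

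\emph{Case 2: $\theta\leq\theta_0$.} By \eqref{eq:der}, $\hat c'>0$ on $[a,\theta_0]$. So $t=t_r(\theta)=\hat c^{-1}(C_r(\theta))$ is continuous, and by \eqref{eq:Cprime} it is continuously differentiable. Since $\eta(t)\leq\eta(\theta)\leq0$,
\[
0\leq t_r'=\frac{|\eta(\theta)|\,p(t)}{\theta\,[t\delta(t)+|\eta(t)|\,p'(t)]}<\frac{p(t)}{\theta p'(t)}.
\]
Combining this with \eqref{eq:Et} and $p(t)=ty(t)\leq tp'(t)$ gives
\[
-E_t\,t_r'<\frac t\theta\Big(t\delta(t)+y(t)[\eta(\theta)-\eta(t)]\Big).
\]
For $s\in[t,\theta]$, Assumption~\ref{as}(i) and $\delta(t)>0$ give $y(t)\eta'(s)\leq v'(s)$. Assumption~\ref{as}(ii) gives $v'(s)\leq\theta v'(\theta)/t$, and in particular $t/\theta\leq v'(\theta)/v'(t)$. Therefore
\[
-E_t\,t_r'<t\delta(t)\frac{v'(\theta)}{v'(t)}+(\theta-t)v'(\theta)\leq E_\theta,
\]
where the last inequality is \eqref{eq:Eth}. Hence $e_r'=E_\theta+E_t\,t_r'>0$.

\step{7}{Parts (iii) and (iv) hold.}
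Apply Step~5 to $U_r$. Above $\tau_r$, Case~1 applies. Below $\tau_r$, \eqref{eq:gap} vanishes because $U_r'=0$. So $L'=fG\,C_r'$ almost everywhere, with $G=r$, and
\[
-r\int_a^bfC_r'\dd\theta=-K(C_r(b),b).
\]
For $b>\theta^*$ we have $0\leq K(C_r(b),b)\leq c^*(\theta^*)f(b)$, which tends to $0$. By \eqref{eq:margin}, $M_r$ breaks even. With Step~6, this proves (iii).

Suppose that a firm's rivals follow the strategy in (iv). The highest of their $n-1$ ranks is uniform on $(0,1)$. The best rent they offer type $\theta$ thus has the continuous distribution function $G(\cdot,\theta)$, so ties have probability zero. The outside option is irrelevant, since $U_r>U^R\geq0$. By \eqref{eq:margin}, a menu with rent function $C$ earns
\[
-\int_a^\infty f(\theta)G(C(\theta),\theta)C'(\theta)\dd\theta.
\]
The positive part of the profit integrand is integrable, so this is the limit of \eqref{eq:noprofit} as $b\to\infty$. It is at most zero for every menu and equals zero for every $M_r$. This proves (iv).\qed

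\section{Proof of Proposition \ref{prop:welfare}}

Part (i) follows from Step~4(a) of Appendix~\ref{app:main}, since $U_r-U^R=C_r/\theta$.

For (ii), fix $\theta>a$. The cutoff $\tau_r$ increases with $r$, and effort is zero once $\tau_r\geq\theta$. While $\tau_r<\theta$, the point $t_r(\theta)\in(a,\theta)$ is nondecreasing in $r$. By \eqref{eq:Et}, $E(t_r(\theta),\theta)$ is nonincreasing in $r$ and strictly below $E(a,\theta)=e^R(\theta)$.

For (iii), all workers join the firm with the highest rank, and that rank has distribution function $r^{n/(n-1)}$. For each $r\in(0,1)$, this expression increases strictly with $n$ and tends to $r$. Since $U_r(\theta)$ is bounded and strictly increasing in $r$, the claims about payoffs follow. Profits are zero, so welfare is the workers' average payoff.\qed

\section{Proof of Proposition \ref{prop:ins}}

Let $\gamma=\ell/(1+\ell)$, so that $q=\bar q\theta^{-\gamma}$. Then $F(\theta)=1-\theta^{-\gamma k}$ on $[1,\infty)$, and $\eta=1+\gamma k$ is a positive constant. Assumption~\ref{as} holds, with $\theta_0=a=1$.

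Take any insurance menu, with payoff function $U(\theta)$. The envelope theorem gives $\theta U'=\ell q(1-x)$ almost everywhere, and $U$ is nondecreasing and locally Lipschitz. The insurer's margin is
\[
P-qx=1-q-U-\ell q(1-x)=v-(\theta U)'.
\]
This is \eqref{eq:margin}, so Steps~5 and~7 of Appendix~\ref{app:main} apply unchanged. It remains to check that $U_r$ is delivered by an insurance menu and exceeds the outside option.

Since $\eta'=0$, for $\theta>\tau_r$ we have
\[
e_r=e^R(\theta)-e^R(t_r)=\ell\bar q\,\big(\theta^{1-\gamma}-t_r^{1-\gamma}\big).
\]
The envelope condition thus calls for coverage $x=1-e_r/(\theta\ell q)=(t_r/\theta)^{1-\gamma}\in(0,1)$ there, and for $x=1$ on the pool. As $t_r$ is nonincreasing by Step~6, coverage is nondecreasing in $q$. Together with the envelope condition, this makes the menu incentive compatible. Finally,
\[
U_r>U^R=1-q-\ell q\,(1-\theta^{\gamma-1})>1-(1+\ell)q,
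\]
so every consumer prefers the menu to remaining uninsured.\qed

\end{document}
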